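# A short elementary proof of the promise SetSAT dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandts, Wrochna and Živný determined the complexity of promise SAT on every finite domain. We give a short, self-contained proof of their full theorem. Hardness follows from a direct reduction from 3-SAT, analysed with one greedy argument and one pigeonhole argument. The only results we assume are that 3-SAT is NP-hard and that linear programming is in P.

## 1. Introduction

Write $[n]=\{1,\dots,n\}$. Fix integers $1\le s<d$ and $1\le a\le g\le k$. An instance of **$(a,g,k)$-SetSAT** has variables ranging over $[d]$. A *literal* is a condition "$y\in S$", where $S\subseteq[d]$ and $|S|=s$. A *clause* consists of $k$ literals, not necessarily distinct. An assignment is *$j$-satisfying* if it makes at least $j$ literals true in every clause.

The search problem is to find an $a$-satisfying assignment of a $g$-satisfiable instance. The decision problem is to distinguish $g$-satisfiable instances from instances that are not $a$-satisfiable.

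**Theorem** ([BWZ, Theorems 1.1 and 1.2]). *If*
$$\frac{g-a+1}{k-a+1}\ \ge\ \frac{s}{s+1},$$
*then the search problem is solvable in deterministic polynomial time. Otherwise the decision problem is NP-hard.*

The decision problem is in NP and reduces to the search problem, so this classifies both versions.

### Previous proofs

Austrin, Guruswami and Håstad [AGH] proved the Boolean case, known as "$(2+\varepsilon)$-SAT is NP-hard". The general hardness proof in [BWZ] has three parts:

1. Hardness of layered Label Cover, derived from the PCP theorem, parallel repetition and a construction of [DGKR].
2. The algebraic reduction from minor conditions to promise constraint satisfaction problems [BBKO].
3. A proof that every polymorphism has a small "smug set" and cannot have many disjoint ones.

Barto and Kozik [BK] replaced part 1 by their combinatorial gap theorem, or "baby PCP theorem". That theorem is proved by an induction on list sizes, which distinguishes cases and constructs new systems of lists. Guruswami, Ren and Sandeep [GRS] prove a variant by a similar induction. The simplest previous proof of the dichotomy that I know of is [BK] combined with parts 2 and 3.

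### What is new

The contribution is a simpler proof of each of the two substantial steps.

* **Lemma 1 replaces part 3.** The small-set argument in [BWZ, Lemma 5.2] maintains four invariants on an interlocking sequence of sets. We show that it is enough to run the easy greedy construction of [BWZ, Lemma 5.1] several times, each time avoiding the points marked earlier.
* **Lemma 2 replaces part 1, or the gap theorem of [BK].** We leave the lists unchanged and force a conflict between one pair of list positions at a time. There is no induction on list sizes and no case distinction.

With these lemmas, the reduction can be written down and checked directly, so part 2 is not needed either.

Several ideas are borrowed. The reduction is a long-code construction in the sense of [BGS]. Our "selected sets" are the smug sets of [BWZ]. The notion of a rich family and the union argument in step (A) below are adapted from [BK, GRS]. For the algorithm, [BWZ] remark that iterative rounding as in [AGH] works. I include a proof of this for completeness and claim no novelty for it.

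Sections 2–4 prove the theorem for $a=1$. Section 5 deduces the general case.

## 2. Two lemmas

### Small sets

**Lemma 1.** *Let $s,r\ge1$. Let $\mathcal F$ be a family of subsets of a finite set $\Omega$ such that every partition of $\Omega$ into $s+1$ possibly empty parts has a part in $\mathcal F$. Suppose that every member of $\mathcal F$ has at least $sr$ elements. Then there is a sequence of $(s+1)r-1$ members of $\mathcal F$ that covers no point more than $r$ times.*

*Proof.* Since $\emptyset\notin\mathcal F$, every partition into fewer than $s+1$ parts also has a part in $\mathcal F$.

We perform $r$ rounds. In each round we choose pairwise disjoint, inclusion-minimal members $S_1,\dots,S_s$ of $\mathcal F$ that avoid all points marked in earlier rounds. As each $S_i$ is chosen, we mark one point $p_i\in S_i$.

To see that this is possible, suppose that $S_1,\dots,S_j$ have been chosen in the current round, where $0\le j<s$. Let $T$ be the set of all points marked so far, including $p_1,\dots,p_j$. Then $|T|\le s(r-1)+j<sr$. The sets
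$$S_1\setminus\{p_1\},\ \dots,\ S_j\setminus\{p_j\},\ T$$
are pairwise disjoint. None belongs to $\mathcal F$, by the minimality of the $S_i$ and the size of $T$. As $j+2\le s+1$, the complement of their union belongs to $\mathcal F$. Take $S_{j+1}$ to be a minimal member of $\mathcal F$ inside that complement.

At the end of the round, the partition property also gives
$$R=\Omega\setminus\bigcup_{i=1}^s\bigl(S_i\setminus\{p_i\}\bigr)\ \in\ \mathcal F.$$
The sets $S_1,\dots,S_s,R$ cover each of $p_1,\dots,p_s$ twice and every other point once.

Take these $s+1$ sets from every round, but omit the set $R$ of the last round. No point is marked twice. So a point marked before the last round is covered $r$ times in the first $r-1$ rounds, and not at all in the last. Every other point is covered $r-1$ times in the first $r-1$ rounds, and at most once in the last. ∎

### Conflicting lists

Let $\Phi$ be a finite set of Boolean clauses, each with one to three literals. We always assume that $\Phi$ contains the clause $x\vee\neg x$ for each of its variables $x$. Adding these clauses does not affect satisfiability.

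For $U\subseteq\Phi$, let $\Omega_U$ be the set of assignments to the variables occurring in $U$ that satisfy every clause of $U$. Two partial assignments *conflict* if some variable is true in one and false in the other.

**Lemma 2.** *Let $s,t\ge1$, let $K=3^{st^2}$, and let $\mathcal U=\{U\subseteq\Phi:|U|<K\}$. Suppose that for every $U\in\mathcal U$ we are given a list $\omega^U_1,\dots,\omega^U_t\in\Omega_U$. If $\Phi$ is unsatisfiable, then there are $U_0,\dots,U_s\in\mathcal U$ such that $\omega^{U_i}_u$ conflicts with $\omega^{U_j}_v$ for all $i\ne j$ and all $u,v\in[t]$.*

*Proof.* For an integer $q\ge 1$, call a family $\mathcal A\subseteq\mathcal U$ *$q$-rich* if every set of fewer than $q$ clauses of $\Phi$ is contained in a member of $\mathcal A$. Thus $\mathcal U$ is $K$-rich, and "$1$-rich" means "nonempty". For $u\in[t]$ and a Boolean literal $\lambda$, put
$$\mathcal A[u,\lambda]=\{U\in\mathcal A:\ \omega^U_u\text{ makes }\lambda\text{ true}\}.$$

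**(A)** *If $\mathcal A$ is $3q$-rich and $u\in[t]$, then every clause $C\in\Phi$ has a literal $\lambda$ such that $\mathcal A[u,\lambda]$ is $q$-rich.*

Otherwise, for each literal $\lambda$ of $C$, choose a set $W_\lambda$ of at most $q-1$ clauses that is contained in no member of $\mathcal A[u,\lambda]$. The set $\{C\}\cup\bigcup_\lambda W_\lambda$ has fewer than $3q$ clauses, so it is contained in some $U\in\mathcal A$. Since $C\in U$, the assignment $\omega^U_u$ makes some literal $\lambda$ of $C$ true. Then $W_\lambda\subseteq U\in\mathcal A[u,\lambda]$, a contradiction.

**(B)** *If $\mathcal A$ is $3q$-rich, $\mathcal B$ is $3q'$-rich and $u,v\in[t]$, then there is a literal $\lambda$ such that $\mathcal A[u,\neg\lambda]$ is $q$-rich and $\mathcal B[v,\lambda]$ is $q'$-rich.*

Apply (A) to $\mathcal A$, $u$ and each clause $x\vee\neg x$. This gives a total assignment $\alpha$ such that $\mathcal A[u,\mu]$ is $q$-rich for every literal $\mu$ true under $\alpha$. Since $\Phi$ is unsatisfiable, $\alpha$ falsifies some $C\in\Phi$. By (A), the clause $C$ has a literal $\lambda$ such that $\mathcal B[v,\lambda]$ is $q'$-rich. As $\neg\lambda$ is true under $\alpha$, this proves (B).

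Now start with $\mathcal A_0=\dots=\mathcal A_s=\mathcal U$. Go through all quadruples $(i,j,u,v)$ with $0\le i<j\le s$ and $u,v\in[t]$. For each one, use (B) to replace
$$\mathcal A_i\ \text{ by }\ \mathcal A_i[u,\neg\lambda]\qquad\text{and}\qquad \mathcal A_j\ \text{ by }\ \mathcal A_j[v,\lambda].$$
After this step, $\omega^U_u$ conflicts with $\omega^V_v$ for all $U\in\mathcal A_i$ and $V\in\mathcal A_j$. Later steps preserve this, because they only shrink the families.

Each family is replaced $st^2$ times and loses a factor of $3$ in richness each time. So every family ends up $1$-rich. Choose any $U_i\in\mathcal A_i$ for $i=0,\dots,s$. ∎

## 3. Hardness for $a=1$

Assume $g/k<s/(s+1)$ and put $r=k-g$. Then $r\ge1$, and the assumption is equivalent to
$$k\le(s+1)r-1.\tag{1}$$
Let $\Phi$ be a 3-SAT instance as in Section 2. Put $t=sr$, and let $K$ and $\mathcal U$ be as in Lemma 2.

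A total Boolean assignment *meets* a set of partial assignments if it extends one of them. Call a sequence of such sets *thin* if every total assignment, whether or not it satisfies $\Phi$, meets at most $r$ terms of the sequence. A subsequence of a thin sequence is thin.

**The reduction.** We build a SetSAT instance $\Psi$ as follows.

* There is a variable $y_{U,c}$ for every $U\in\mathcal U$ and every map $c:\Omega_U\to[s+1]$.
* We use the literals "$y_{U,c}\in[s+1]\setminus\{b\}$" with $b\in[s+1]$. The *failure set* of this literal is $c^{-1}(b)\subseteq\Omega_U$.
* The clauses are all $k$-tuples of these literals whose failure sets form a thin sequence.

Here $K$ is a constant, $|\mathcal U|\le(|\Phi|+1)^K$ and $|\Omega_U|\le2^{3K}$. Whether a $k$-tuple is a clause can be checked by trying all values of at most $3Kk$ Boolean variables. So $\Psi$ can be built in polynomial time.

**If $\Phi$ is satisfiable, then $\Psi$ is $g$-satisfiable.** Let $\alpha$ satisfy $\Phi$, and let $\alpha_U\in\Omega_U$ be its restriction to the variables of $U$. Set $y_{U,c}=c(\alpha_U)$. A literal is then false exactly when $\alpha$ meets its failure set. By thinness, every clause has at most $r=k-g$ false literals.

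**If $\Psi$ is $1$-satisfiable, then $\Phi$ is satisfiable.** Fix a $1$-satisfying assignment $f$. A value outside $[s+1]$ satisfies none of our literals, so we may assume that $f$ takes values in $[s+1]$. For $U\in\mathcal U$, let
$$\mathcal F_U=\bigl\{\,c^{-1}(f(y_{U,c}))\ :\ c:\Omega_U\to[s+1]\,\bigr\}.$$
Call the members of these families *selected sets*. By definition, every partition of $\Omega_U$ into $s+1$ possibly empty parts has a part in $\mathcal F_U$.

Each selected set is the failure set of a literal that is false under $f$. A thin sequence of $k$ selected sets would therefore give a clause of $\Psi$ with no true literal. Hence
$$\text{no sequence of }k\text{ or more selected sets is thin.}\tag{2}$$
In particular, $\emptyset$ is not selected, since $k$ copies of it form a thin sequence.

Every $\mathcal F_U$ has a member $E_U$ with fewer than $t=sr$ elements. Otherwise Lemma 1 would give $(s+1)r-1$ selected sets that cover no point of $\Omega_U$ more than $r$ times. A total assignment extends at most one point of $\Omega_U$, so this sequence would be thin, contradicting (1) and (2).

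List the elements of the nonempty set $E_U$, with repetitions, as $\omega^U_1,\dots,\omega^U_t$. Suppose that $\Phi$ is unsatisfiable. By Lemma 2, there are $U_0,\dots,U_s$ such that every total assignment meets at most one of $E_{U_0},\dots,E_{U_s}$. Repeating each of these sets $r$ times gives a thin sequence of $(s+1)r$ selected sets. This again contradicts (1) and (2). So $\Phi$ is satisfiable.

Since 3-SAT is NP-hard [C], so is the decision version of $(1,g,k)$-SetSAT. ∎

## 4. The algorithm for $a=1$

Assume $g/k\ge s/(s+1)$, and let a $g$-satisfiable instance be given. Consider the linear program that asks for a probability distribution $p_y$ on $[d]$ for each variable $y$ occurring in a clause, subject to
$$\sum_{i=1}^k p_{y_i}(S_i)\ge g\qquad\text{for every clause }(y_1\in S_1)\vee\dots\vee(y_k\in S_k).$$
Pick one such variable $z$. By the promise, the program remains feasible after adding the constraint $p_z(b)=1$, for some $b\in[d]$. Try all $d$ values of $b$, and so find such a solution in polynomial time [Kh].

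Call a value $b$ *heavy for $y$* if $p_y(b)>1/(s+1)$. Give each variable that has a heavy value one of its heavy values. In particular, $z$ is assigned. Note that if $p_y(S)\ge s/(s+1)$, then all heavy values for $y$ lie in $S$.

Every clause that contains an assigned variable now has a true literal:

* Suppose $p_{y_i}(S_i)>s/(s+1)$ for some $i$. Since $|S_i|=s$, the variable $y_i$ has a heavy value. So it is assigned, and its value lies in $S_i$.
* Otherwise, the constraint and the inequality $g\ge ks/(s+1)$ force $p_{y_i}(S_i)=s/(s+1)$ for every $i$. Then every literal of the clause whose variable is assigned is true.

Delete these clauses. The remaining clauses contain only unassigned variables and are still $g$-satisfiable, so we can repeat. Each iteration assigns a new variable. When no clauses remain, give any unassigned variables arbitrary values. ∎

## 5. General $a$

Put $g'=g-a+1$ and $k'=k-a+1$.

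Suppose $g'/k'<s/(s+1)$. Given an instance of $(1,g',k')$-SetSAT, add $a-1$ literals on fresh variables to each clause. If the old instance is $g'$-satisfiable, the new one is $g$-satisfiable. If the new instance is $a$-satisfiable, the old one is $1$-satisfiable. So hardness follows from Section 3.

Suppose $g'/k'\ge s/(s+1)$. Given a $g$-satisfiable instance, replace each clause by all $\binom{k}{k'}$ of its subclauses of length $k'$. The result is $g'$-satisfiable, so Section 4 finds a $1$-satisfying assignment for it. Under this assignment every original clause has at most $k'-1=k-a$ false literals, and hence at least $a$ true ones.

This completes the proof of the theorem. ∎

**Remark (not needed above).** The proof of Lemma 2 can also make the sets nested. Suppose that for each $i=0,\dots,s$ we have a separate system of lists, defined on all sets of fewer than $K^{i+1}$ clauses. Start with $\mathcal A_i$ equal to the family of all these sets. After the same replacements, $\mathcal A_i$ is $K^i$-rich. We can therefore choose $U_0\in\mathcal A_0$ and then, in turn, $U_i\in\mathcal A_i$ with $U_i\supseteq U_{i-1}$. This gives the layered combinatorial gap theorem of [BK] for 3-SAT, with sets of clauses in place of sets of variables.

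## References

[AGH] P. Austrin, V. Guruswami, J. Håstad. $(2+\varepsilon)$-Sat is NP-hard. *SIAM J. Comput.* 46(5):1554–1573, 2017.

[BBKO] L. Barto, J. Bulín, A. Krokhin, J. Opršal. Algebraic approach to promise constraint satisfaction. *J. ACM* 68(4), Article 28, 2021.

[BGS] M. Bellare, O. Goldreich, M. Sudan. Free bits, PCPs, and nonapproximability—towards tight results. *SIAM J. Comput.* 27(3):804–915, 1998.

[BK] L. Barto, M. Kozik. Combinatorial gap theorem and reductions between promise CSPs. *SODA 2022*, 1204–1220. arXiv:2107.09423.

[BWZ] A. Brandts, M. Wrochna, S. Živný. The complexity of promise SAT on non-Boolean domains. *ACM Trans. Comput. Theory* 13(4), Article 26, 2021. arXiv:1911.09065.

[C] S. A. Cook. The complexity of theorem-proving procedures. *STOC 1971*, 151–158.

[DGKR] I. Dinur, V. Guruswami, S. Khot, O. Regev. A new multilayered PCP and the hardness of hypergraph vertex cover. *SIAM J. Comput.* 34(5):1129–1146, 2005.

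[GRS] V. Guruswami, X. Ren, S. Sandeep. Baby PIH: Parameterized inapproximability of Min CSP. *CCC 2024*. arXiv:2310.16344.

[Kh] L. G. Khachiyan. A polynomial algorithm in linear programming. *Dokl. Akad. Nauk SSSR* 244(5):1093–1096, 1979.
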